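\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\kf}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\af}{\mathfrak a}
\newcommand{\mf}{\mathfrak m}
\newcommand{\nf}{\mathfrak n}
\newcommand{\lf}{\mathfrak l}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title[Rings of invariant differential operators]{Generators and relations for the commutative rings of invariant differential operators on vector bundles on Hermitian symmetric spaces}
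\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an irreducible homogeneous vector bundle over an irreducible Hermitian symmetric space $G/K$ whose ring of invariant differential operators is commutative. In every such case we determine the ring by generators and relations, together with the eigenvalues of the generators. This gives the exact image of the Harish-Chandra homomorphism, which is usually smaller than the ring of Weyl group invariants. We also list the finite-dimensional representations in the space of sections, characterize the eigenvalues of the Shimura operators, and correct the classification of these bundles for $E_{6(-14)}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the Harish-Chandra isomorphism for vector bundles over Hermitian symmetric spaces. Let $G$ be a connected non-compact simple Lie group of Hermitian type with finite center, $G=NAK$ an Iwasawa decomposition, and $M$ the centralizer of $A$ in $K$. For an irreducible representation $(V_\tau,\tau)$ of $K$, let $\D_\tau=\D^G(G/K,V_\tau)$ be the ring of invariant differential operators on $G\times_KV_\tau$. For a character $\tau$ it is a polynomial ring \cite{Sh}. In general it is commutative exactly when $\tau|_M$ is multiplicity-free \cite{De}.

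Van Haastrecht, Zhang and Zhao \cite[Theorem 1.1]{HZZ} gave a list of these $\tau$. They showed that a finite-dimensional representation occurs at most once in the space of sections, and that the eigenvalues of $\D_\tau$ are invariant under the Weyl group $W$. This leaves open which representations occur, which invariant functions are eigenvalues, and what the ring is. We answer these three questions for all $\tau$ with $\D_\tau$ commutative.

\subsection{Main results and methods}

Let $r$ be the rank of $G/K$. The restricted roots $\pm\alpha_j$, $\frac12(\pm\alpha_i\pm\alpha_j)$, $\pm\frac12\alpha_j$ have multiplicities $1$, $a$, $2b$. We write $\nu=\sum\nu_j\alpha_j$ and $t_j=\nu_j^2$. Suppose that $V_\tau=\bigoplus_{\sigma\in\Sigma}U_\sigma$ is multiplicity-free under $M$. For $v\in U_\sigma$ the section
\begin{equation}\label{section}
ne^Hk\longmapsto e^{(\nu+\rho)(H)}\tau(k)^{-1}v
\end{equation}
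is an eigensection of each $D\in\D_\tau$. We denote the eigenvalue by $\omega(D)(\sigma,\nu)$.

For $r\ge2$ we distinguish an exterior, a symmetric and a rectangular type. In the table $p<q$ is allowed, $m\geq1$ except in the first row, and $\mathcal H^m$ denotes harmonic polynomials of degree $m$.
\begin{center}\small
\begin{tabular}{c|l|l|l}
Type&$\g$&$\tau$ on $[\kf,\kf]$&Parameters\\ \hline
E&any&trivial&$m=0$, $b_0=0$\\
&$\su(p,q)$&$\bigwedge^m\C^p$, $m<p$&$b_0=\max(p-q,0)$\\
&$\mathfrak{sp}(r,\R)$&$\bigwedge^m\C^r$, $m<r$&$b_0=0$\\
&$\so(2p+1,2)$&spin&$m=1$, $b_0=0$\\ \hline
S&$\su(p,q)$, $p\le q$&$S^m\C^p$&$\epsilon=0$\\
&$\su(p,q)$, $p>q$&$S^m\C^p$&$\epsilon=1$, $c=c_1$\\
&$\so^*(4r)$&$S^m\C^{2r}$&$\epsilon=0$\\
&$\so^*(4r+2)$&$S^m\C^{2r+1}$&$\epsilon=1$, $c=c_2$\\
&$\so(2p,2)$&$(\frac m2,\dots,\frac m2,\pm\frac m2)$&$\epsilon=0$\\ \hline
R&$\su(p,2)$&$(m^s,0^{p-s})$, $2\le s\le p-2$&$c=c_s$\\
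&$\mathfrak e_{6(-14)}$&$\mathcal H^m(\C^{10})$&$c=c_4$
\end{tabular}
\end{center}
In Section \ref{sec-class} the elements of $\Sigma$ are labelled by non-negative integers subject to the following conditions:
\begin{align*}
\text{E:}&\quad k_0+k_1+\dots+k_r=m,\quad k_0\le b_0,\quad k_1,\dots,k_r\le1;\\
\text{S:}&\quad k_0+k_1+\dots+k_r=m,\quad k_0=0\text{ if }\epsilon=0;\\
\text{R:}&\quad k_1+k_2=m+u-v,\quad k_1,k_2\ge u.
\end{align*}
The coroot of the $j$-th strongly orthogonal root acts on $U_\sigma$ by $h_j(\sigma)=k_j+\ell$. The constant $\ell$ records the central character of $\tau$, and the numbers in the table are
\[
c_i=\tfrac12(\ell+b+1)-i\qquad(i\in\mathbb Z).
\]

\begin{theorem}\label{main}
(1) The ring $\D_\tau$ is commutative if and only if $r=1$, or $\tau$ or its dual is in the table.

(2) In these cases $\omega$ is an isomorphism of $\D_\tau$ onto the algebra of functions of $(\sigma,\nu)$ generated by the coefficients of the polynomials in $x$ given below, and the stated relations are defining relations. For $r=1$ the polynomial and the relations are those of Proposition \ref{su}. The dual of $\tau$ has the same description as $\tau$.

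Type E. The polynomials are
\begin{align*}
F^+(x)&=\prod_{j\ge1,\,k_j=1}(x-t_j)\prod_{l=1}^{k_0}\bigl(x-(c_l+\tfrac12)^2\bigr),\\
F^-(x)&=\prod_{j\ge1,\,k_j=0}(x-t_j)\prod_{l=k_0+1}^{b_0}(x-c_l^2).
\end{align*}
They are monic of degrees $m$ and $r+b_0-m$. Write
\[
F^+=\sum_i\xi_i\prod_{l=1}^i\bigl(x-(c_l+\tfrac12)^2\bigr),\qquad
F^-=\sum_i\eta_i\prod_{l=b_0-i+1}^{b_0}(x-c_l^2).
\]
The relations are $\xi_i\eta_{i'}=0$ for $i+i'<b_0$.

Type S. The polynomial is
\begin{equation}\label{PS}
P(x)=\bigl((x+c)(x-c-k_0)\bigr)^\epsilon\prod_{j=1}^r\bigl((x-\tfrac12k_j)^2-t_j\bigr).
\end{equation}
Adjoin the coefficients of a monic even polynomial $Q$ of degree $2m$ as redundant generators. The relations are
\begin{equation}\label{relS}
P(x)Q(x+\tfrac12)=P(-x)Q(x-\tfrac12),\qquad P(-c)=0\ \text{ if }\epsilon=1.
\end{equation}

Type R. Put $c'=c+m+a/2$. The polynomial is
\begin{equation}\label{PR}
P(x)=(x-c'+u)(x-c-v)\prod_{j=1}^2\bigl((x-\tfrac12k_j)^2-t_j\bigr).
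\end{equation}
It has five non-constant coefficients, subject to the $\binom{m+3}2$ relations \eqref{relR}.

(3) For commutative $\D_\tau$ the following are equivalent: $\omega$ is onto the $W$-invariants; $\D_\tau$ is a polynomial ring; $\D_\tau$ is a domain; $W$ is transitive on $\Sigma$. Up to duality, this happens exactly for characters, for type E with $b_0=0$, and for type S with $m=1$, $\epsilon=0$.

(4) For commutative $\D_\tau$, the finite-dimensional irreducible representations containing $\tau$ are in bijection with the pairs $(\sigma,\lambda)$ satisfying \eqref{CH}. An operator $D$ acts on the corresponding space of sections by $\omega(D)(\sigma,\lambda+\rho)$.
\end{theorem}

Thus two parameters $(\sigma,\nu)$ give the same character of $\D_\tau$ if and only if their polynomials agree. For example, for $SU(2,2)$ and $S^2\C^2$ every $D$ satisfies
\[
\omega(D)\bigl((2,0),(y,y)\bigr)=\omega(D)\bigl((1,1),(y+\tfrac12,y-\tfrac12)\bigr),
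\]
which does not follow from $W$-invariance. The ring is a complete intersection in rank one and in type S. For $SU(4,2)$ and $\bigwedge^2\C^4$ it is $\C[\xi_0,\xi_1,\eta_0,\eta_1]/(\xi_0\eta_0,\xi_0\eta_1,\xi_1\eta_0)$, which is not Gorenstein. For $\so^*(4r)$ it is the same as for $\su(r,r)$, and does not depend on $\ell$.

The operators are produced by reduction to Levi subgroups of semisimple rank one. In types S and R, a count of the zeros of a determinant then shows both that they generate and that there are no further relations. The relations in type R come from a cancellation of residues. As an application, Theorem \ref{shimura} characterizes the eigenvalues of the Shimura operators inside these rings.

\subsection{Related results and questions}

The main new results are (2) and (3) for $r\ge2$. Part (1) is \cite[Theorem 3.1]{HZZ}, except for $E_{6(-14)}$. For that group the half-spin representations are listed there. They are not multiplicity-free, because $\p^+$ is one of them and contains two independent $M$-fixed vectors. The family $\mathcal H^m(\C^{10})$ which replaces them also arises from the classification of double flag varieties in \cite{HNOO}.

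Reduction to rank one is an established method for restriction theorems; see Broer \cite{Br}, from whom the determinant count is adapted, Oda \cite{Od}, and Khoroshkin, Nazarov and Vinberg \cite{KNV}. We prove the version that we use as a tool. Small and fine $K$-types were studied by Oda and Shimeno \cite{OS1,OS2}, and we make no claim of priority for the easy case $b_0=0$. For complex groups, the rings of symbols are Kirillov's algebras, whose commutative cases are treated in \cite{Pa,Ng}.

Part (4) extends Schlichtkrull's theorem for characters \cite{Sc}, and its proof follows Kostant \cite{Ko}. In rank one and in types S and R, the same sets of representations are described through extended weight monoids by Pezzini and van Pruijssen \cite{PvP}; see also \cite{Li}. Theorem \ref{shimura} uses the vanishing argument that Sahi and Zhang \cite{SZ} gave in the scalar case.

We do not treat non-Hermitian spaces, nor the question in \cite{HZZ} of which discrete series contain $\tau$.

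\subsection{List of notation and symbols}
\begin{enumerate}
\item $\g=\kf+\p$ and $\p^\C=\p^++\p^-$; $\N=\{0,1,\dots\}$; $(x)_n=\Gamma(x+n)/\Gamma(x)$.
\item $\F$: the algebra of functions of $(\sigma,\nu)\in\Sigma\times(\af^\C)'$ that are polynomial in $\nu$; $\A=\omega(\D_\tau)\subset\F$.
\item The \emph{weight} of an element of $\F$ is half its degree in $\nu$. For a subalgebra $\mathcal B\subset\F$, $\gr\mathcal B$ is the span of the leading terms of its elements.
\item $G_j$: the connected rank one subgroup attached to the $j$-th simple restricted root; $K_j=G_j\cap K$; $L_j=G_jMA$.
\end{enumerate}

\section{Preliminaries}

In this section $\tau|_M$ is multiplicity-free.

\subsection{Hermitian symmetric spaces}

Choose $\mathfrak{sl}_2$-triples $(X_j,H_j,\bar X_j)$, $X_j\in\p^+$, for the strongly orthogonal roots $\gamma_1,\dots,\gamma_r$. The vectors $Y_j=X_j+\bar X_j$ span $\af$, and $\alpha_i(Y_j)=2\delta_{ij}$. The group $M$ fixes each $X_j$. So it commutes with $H_j$, which therefore acts on $U_\sigma$ by a scalar $h_j(\sigma)$. The central element of $\kf^\C$ acting by $\pm1$ on $\p^\pm$ is
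\[
Z=\tfrac12\sum H_j+Z_0,
\]
where $Z_0\in\mf^\C$ commutes with $M$ and with the triples.

The group $W$ consists of the signed permutations of the $Y_j$, and it permutes the $H_j$ accordingly. The sign changes are represented by $\exp(\frac{\pi i}2H_j)$, so they act trivially on $\Sigma$. We order the roots by $\alpha_1>\dots>\alpha_r>0$. Then $\g_j\cong\so(a+1,1)$ for $j<r$, and $\g_r\cong\su(b+1,1)$.

\subsection{Eigenvalues and symbols}

The eigenvalues satisfy $\A\subset\F^W$; see \cite[Theorem 9.8]{Le} and \cite[Theorem 1.1(3)]{HZZ}. In particular they are polynomials in the $t_j$.

Identify $\p$ with its dual. If $D$ has order $e$, the part of $\omega(D)$ of degree $e$ is the restriction to $\af$ of the principal symbol. It is non-zero since $\p=\Ad(K)\af$. By symmetrization, every homogeneous equivariant polynomial is a symbol. Hence $\omega$ is injective and
\begin{equation}\label{symbols}
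\gr\A=\{f|_\af:\ f:\p\to\End V_\tau\text{ polynomial and $K$-equivariant}\}.
\end{equation}
Complex conjugation passes from $\tau$ to its dual. As all our generators are real for real $\nu$, it suffices to prove Theorem \ref{main}(2) for one of the two.

\begin{lemma}\label{alg}
Let $B=\C[z_1,\dots,z_r,w_1,\dots,w_s]/I$ be filtered by positive weights of the variables. Let $\phi:B\to\F$ be a homomorphism that does not increase weights, and $\bar\phi:\gr B\to\F$ the induced map. Suppose that
\begin{enumerate}
\item[(i)] the $\bar\phi(z_i)$ are independent of $\sigma$ and algebraically independent;
\item[(ii)] $\gr B$ is generated as a $\C[z]$-module by $|\Sigma|$ homogeneous elements $f_i$;
\item[(iii)] at some $\nu$, the image of $\bar\phi$ separates the points of $\Sigma$.
\end{enumerate}
Then $\det(\bar\phi(f_i)(\sigma,\cdot))\ne0$, the map $\phi$ is injective, and the $\bar\phi(f_i)$ form a basis of $\gr\phi(B)$ over $\C[\bar\phi(z)]$.
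\end{lemma}

\begin{proof}
Evaluation at the point in (iii) maps $\gr B$ onto $\C^\Sigma$. By (i) and (ii) the image is spanned by the values of the $f_i$, so the determinant is non-zero. It follows that $\bar\phi$ is injective, which gives the rest.
\end{proof}

To check (ii) we shall use the following standard fact. Suppose that $I$ is generated by $s$ relations, of weights $e_1,\dots,e_s$, whose leading forms together with the $z_i$ vanish only at the origin. These then form a regular sequence. So $\gr B$ is a quotient of a free graded $\C[z]$-module whose basis has generating function
\begin{equation}\label{ci}
\prod_{i=1}^s(1-T^{e_i})/(1-T^{\operatorname{wt}w_i}).
\end{equation}

\subsection{Groups of rank one}

For $\su(n,1)$ and $\so(n,1)$, the algebra $U(\g^\C)^K$ is generated by the centers of $U(\g^\C)$ and $U(\kf^\C)$ \cite{Kn}. It maps onto $\D_\delta$ for every irreducible $\delta$. So $\omega(\D_\delta)$ consists of the invariant polynomials evaluated at the infinitesimal character $(\sigma+\rho_\mf,\nu)$.

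For $\su(n,1)$, let $d_1\ge\dots\ge d_n$ be the values of the highest weight of $\delta$ on the positive non-compact coroots. The $M$-types are the sequences $(\sigma_1,\dots,\sigma_{n-1})$ with $\sigma_i\in\{d_{i+1},d_{i+1}+1,\dots,d_i\}$, and $h=\sum d_i-\sum\sigma_i$. The numbers $y_i=\sigma_i+\frac n2-i$ range independently over disjoint sets $I_i$. Up to a constant shift, the infinitesimal character is the set of roots of
\begin{equation}\label{P1}
P(x)=\bigl((x-\tfrac12h)^2-t\bigr)\prod_{i=1}^{n-1}(x-y_i)=x^{n+1}+p_1x^n+\dots+p_{n+1}.
\end{equation}
Here $p_1=-\sum d_i$ is constant.

\begin{proposition}\label{su}
For $\su(n,1)$, the ring $\omega(\D_\delta)$ is generated by $p_2,\dots,p_{n+1}$, with defining relations
\[
\prod_{y\in I_i}P(y)=0\qquad(1\le i<n).
\]
Its associated graded ring has a homogeneous $\C[t]$-basis of mean weight $\frac12(d_1-d_n)$.
\end{proposition}

\begin{proof}
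Apply Lemma \ref{alg} with all generators of weight one and $z=p_2$. The leading form of $P(y)$ is $\bar P(y)=p_2y^{n-1}+\dots+p_{n+1}$. If $p_2$ and the leading forms of the relations vanish, then $\bar P$ has degree at most $n-2$ and $n-1$ distinct roots, so $\bar P=0$. Thus (ii) holds, and \eqref{ci} equals $\prod_i(1+T+\dots+T^{d_i-d_{i+1}})$. Finally $\bar\phi(\bar P(y))=-t\prod(y-y_i)$, which gives (i) and (iii).
\end{proof}

For $\so(a+1,1)$ with $a$ even we need only $\delta=(J,\dots,J)$. Its $M$-types are $(J,\dots,J,i)$ with $i=-J,\dots,J$. Write $\nu$ as $y$ times the positive restricted root.

\begin{proposition}\label{so}
In this case $\omega(\D_\delta)$ is generated by $y^2+i^2$ and $iy$. Its associated graded ring has the $\C[y^2]$-basis $(iy)^e$, $0\le e\le2J$.
\end{proposition}

\begin{proof}
The infinitesimal character is $(y,J+\frac a2-1,\dots,J+1,i)$, and its constant entries are non-zero. So the invariants of type $D$ give the algebra generated by $z=y^2+i^2$ and $w=iy$. Apply Lemma \ref{alg} to the relation $\prod_{0<i\le J}(w^2-i^2z+i^4)=0$, multiplied by $w$ when $J$ is an integer.
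\end{proof}

\subsection{Reduction to rank one}

The definition of $\omega$ applies also to the $L_j$-invariant differential operators on $L_j\times_{K_jM}V_\tau$. Let $\A_j\subset\F$ be its image. We call the irreducible $K_jM$-submodules of $V_\tau$ the \emph{$j$-blocks}. They partition $\Sigma$.

\begin{proposition}\label{reduction}
(1) We have $\A=\F^W\cap\A_1\cap\dots\cap\A_r$.

(2) Let $j=r$ or let $a$ be even. Then $K_j$ acts on each $j$-block by a multiple of an irreducible representation $\delta$. A function lies in $\A_j$ if and only if, on each block, it lies in the tensor product of $\omega(\D_\delta)$ for $G_j$ with the polynomials in the component of $\nu$ orthogonal to the $j$-th simple root.
\end{proposition}

\begin{proof}
(1) An operator $D\in\D_\tau$ acts on the sections invariant under the unipotent radical of $L_jN$. This action is an $L_j$-invariant differential operator over $L_j/K_jM$. After conjugation by the character of $L_j$ that accounts for the change of $\rho$, it has the same eigenvalue function. Hence $\A\subset\A_j$.

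For the converse it suffices, by induction on the degree, to show that the leading term $f$ of an element of the right side lies in \eqref{symbols}. Let $K^\C$ be the complexification of $\Ad K$. By $W$-invariance, $f$ extends to a holomorphic $K^\C$-equivariant map $\tilde f$ on the open set $K^\C\af^\C_{\rm reg}$ of $\p^\C$. By \eqref{symbols} for $L_j$, it also extends to a $K_j$-equivariant polynomial $f_j$ on $\p_j=\lf_j^\C\cap\p^\C$. The two extensions agree on a dense open subset of $\p_j$.

Suppose that the semisimple part of $X\in\p^\C$ lies in $\af^\C$ and has centralizer $\lf_j^\C$. Then $X\in\p_j$, and $\ad X$ is invertible on $\g^\C/\lf_j^\C$. So the action map $K^\C\times\p_j\to\p^\C$ is a submersion at $(1,X)$. The pull-back of $\tilde f$ is $(k,X')\mapsto k\cdot f_j(X')$. Hence $\tilde f$ extends holomorphically near $X$ and its conjugates.

The remaining points have semisimple part conjugate to a point on two different walls of $\af^\C$. They form a set of codimension at least two, because the fibers of $\p^\C\to\af^\C/W$ all have the same dimension \cite{KR}. Thus $\tilde f$ is entire. Being homogeneous, it is a polynomial.

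(2) The group $\Ad M$ lies in a connected complex Levi subgroup with Lie algebra $\lf_j^\C$, so it acts on $\g_j^\C$ by inner automorphisms. For $\su(n,1)$ with $n\ge2$, and for $\so(a+1,1)$ with $a$ even, an automorphism that is inner over $\C$ is inner. On $\g_r=\su(1,1)$ the action of $M$ is trivial. Hence $M=(M\cap G_j)M^j$, where $M^j$ centralizes $G_j$. A block is therefore $\delta\otimes U$ with $U$ irreducible under $M^j$. The projections onto the blocks are invariant operators, and the claim follows from Schur's lemma for $U$.
\end{proof}

\section{The classification of $(K,\tau)$ and the branching data}\label{sec-class}

Whether $\tau|_M$ is multiplicity-free depends only on the restriction of $\tau$ to $[\kf,\kf]$. For $\g\ne\mathfrak e_{6(-14)}$, Theorem \ref{main}(1) is \cite[Theorem 3.1 and Lemma 3.4]{HZZ}. We prove the remaining case, and verify the following lemma case by case.

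\begin{lemma}\label{blocks}
For $\tau$ in the table, $\Sigma$ has the labels of the Introduction, with $h_j=k_j+\ell$. The group $W$ permutes $k_1,\dots,k_r$ and fixes the other labels.

(1) For $j<r$, a $j$-block is obtained by fixing all labels except $k_j,k_{j+1}$. Its $\kf_j$-types are $(J,\dots,J)$ for even $a$ and $(J,\dots,J,\pm J)$ for odd $a$, where
\[
J=J_j(\sigma)=\tfrac12|k_j-k_{j+1}|,\quad \tfrac12(k_j+k_{j+1}),\quad \tfrac12(m-u-v)
\]
in types E, S, R respectively. For even $a$, the index $i$ of Proposition \ref{so} is $\frac12(k_j-k_{j+1})$, up to an overall sign.

(2) An $r$-block is obtained by fixing $k_1,\dots,k_{r-1}$. Its data $(d_1,\dots,d_{b+1})$ and $(\sigma_1,\dots,\sigma_b)$, with $\ell$ subtracted from every entry, are as follows, where $l=k_0+k_r$:
\[
\begin{array}{l|l|l}
b_0=0\text{ or }\epsilon=0&(k_r,\dots,k_r)&(k_r,\dots,k_r)\\
\text{E},\ b_0>0&(1^l,0,\dots,0)&(1^{k_0},0,\dots,0)\\
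\text{S},\ \su(p,q),\ p>q&(l,0,\dots,0)&(k_0,0,\dots,0)\\
\text{S},\ \so^*(4r+2)&(l,l,0)&(l,k_0)\\
\text{R},\ \su(p,2)&(m^{s-1},m-k_1,0^{b+1-s})&(m^{s-2},m-u,v,0^{b-s})\\
\text{R},\ \mathfrak e_{6(-14)}&(m,(m-k_1)^3,0)&(m-u,(m-k_1)^2,v)
\end{array}
\]
Exponents denote repeated entries.
\end{lemma}

The statement about $W$ follows from (1), because the simple reflections preserve the corresponding blocks and permute the $h_j$. For characters there is nothing to prove.

\subsection{The classical groups}

For $\su(p,q)$, the $U_\sigma$ are the constituents under $U(1)^r\times U(p-r)\subset U(p)$. The labels $k_1,\dots,k_r$ are the weights of $U(1)^r$, and $k_0$ is the degree in $\C^{p-r}$. For $j<r$, $\kf_j$ acts as $\su(2)$ on the coordinates $j,j+1$. The $r$-blocks are the constituents under $U(1)^{r-1}\times U(p-r+1)$. This gives the lemma for exterior and symmetric powers. For rectangles it follows from the interlacing rule and the decomposition under $U(2)\times U(p-2)$,
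\[
(m^s,0^{p-s})=\bigoplus_{u+v\le m}(m-v,u)\otimes(m^{s-2},m-u,v,0^{p-s-2}).
\]

For $\so^*(4r+2\epsilon)$ we have $U_\sigma=S^{k_0}(\C^\epsilon)\otimes\bigotimes_{j=1}^rS^{k_j}(\C^2)$. For $j<r$, $\kf_j=\mathfrak{sp}(2)$ acts irreducibly on $S^{k_j+k_{j+1}}(\C^4)$. If $\epsilon=1$, then $\kf_r=\mathfrak u(3)$ acts on $S^l(\C^3)$. The non-compact coroots are the sums of two of the three coordinates, which gives the entries in (2).

For $\so(2p,2)$ we have $\kf_1=\so(2p-1)$, which acts irreducibly. The constituents under $\so(2)\oplus\so(2p-2)$ are $i\otimes(\frac m2,\dots,\frac m2,\pm i)$ for $|i|\le\frac m2$, with a fixed sign, and $h_1-h_2=2i$. Put $k_{1,2}=\frac m2\pm i$.

For $\mathfrak{sp}(r,\R)$ and $\so(2p+1,2)$, the $U_\sigma$ are the joint eigenspaces of the $H_j$. Here $\kf_j=\so(a+1)$, $j<r$, acts on a block trivially or by the sum of its two half-spin representations.

\subsection{The group $E_{6(-14)}$}

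Here $r=2$, $a=6$, $b=4$. Let $e_1,\dots,e_5$ be the usual weights of $\so(10)$. Modulo the center,
\[
\gamma_{1,2}=\tfrac12\bigl(\pm(e_1+e_2+e_3+e_4)+e_5\bigr).
\]
Then $\mf=\su(4)\oplus\R H_0$. The roots of $\su(4)$ are $e_i-e_j$ with $i,j\le4$, and modulo the center $H_0$ is a non-zero multiple of $e_5$. In particular $H_0$ commutes with the subalgebra $\so(8)$ on the first four coordinates. Since $K/M$ has no one-dimensional Bruhat cell, it is simply connected, and $M$ is connected.

Suppose that $\tau|_M$ is multiplicity-free. Then every $\so(8)$-constituent of $\tau$ is multiplicity-free under $\su(4)$. By interlacing, the $\so(8)$-modules that are multiplicity-free under the standard $\so(6)$ are $(J,J,J,\pm J)$. Our $\su(4)$ is the standard $\so(6)$ for the half-spin module $\frac12(1,1,1,1)$, which contains $X_1$ and $X_2$. By triality, the constituents must be multiples of $(1,0,0,0)$ or of $\frac12(1,1,1,-1)$. If $\tau$ has highest weight $(\mu_1,\dots,\mu_5)$, one constituent is $(\mu_1,\dots,\mu_4)$, with $\mu_4\ge0$. Hence $\mu=(m,0,0,0,0)$.

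Conversely, $\C^{10}=\C^4\oplus(\C^4)'\oplus\C z_+\oplus\C z_-$ under $M$. Identifying harmonic polynomials with polynomials modulo the quadratic form gives
\[
\mathcal H^m(\C^{10})=\bigoplus_{n_1+n_2+u+v=m}\mathcal H^{n_1,n_2}(\C^4)\,z_+^uz_-^v,
\]
where $\mathcal H^{n_1,n_2}$ has highest weight $n_1e_1-n_2e_4$. The action of $\su(4)$ determines $n_1,n_2$, and that of $H_0$ determines $u-v$. So the sum is multiplicity-free, and Theorem \ref{main}(1) is proved.

Put $k_j=n_j+u$. The formula for $\gamma_j$ gives $h_j=k_j+\ell$ for a constant $\ell$. The algebra $\kf_1=\so(7)$ is the stabilizer of $X_1+X_2$ in $\so(8)$. It acts on $\C^8$ by the spin representation, and irreducibly on $\mathcal H^{n_1+n_2}(\C^8)$. This is Lemma \ref{blocks}(1). The positive non-compact roots of $\g_2$ are, modulo the center, $e_i-\frac12(e_1+\dots+e_5)$. The constituents under $\kf_2=\mathfrak u(5)$ have highest weights $k_1e_1-(m-k_1)e_5$. Pairing these weights and $n_1e_1-n_2e_4+(u-v)e_5$ with the roots gives Lemma \ref{blocks}(2).

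\section{Generators and relations}

We prove Theorem \ref{main}(2) for $r\ge2$, and then part (3).

\subsection{Type E}\label{sec-E}

Let $b_0=0$. Then $\Sigma$ is one $W$-orbit, and $\F^W\cong\C[t_1,\dots,t_r]^{S_m\times S_{r-m}}$ is freely generated by the non-leading coefficients of $F^\pm$. It is also generated by the sums $\sum t_j^e$ and $\sum h_jt_j^e$, $e\ge1$. The first lie in $\gr\A$ by Chevalley's restriction theorem. The second are, up to non-zero constants, the restrictions of
\[
X\longmapsto\tau\bigl((\ad X)^{2e}Z\bigr),
\]
because $(\ad Y_j)^2H_j=4H_j$. By \eqref{symbols}, $\A=\F^W$.

Let $b_0>0$, so that $a=2$. In the affine space of pairs $(F^+,F^-)$ of monic polynomials of the given degrees, put
\[
\mathcal X_k=\{\xi_i=0\text{ for }i<k,\quad\eta_i=0\text{ for }i<b_0-k\},\qquad0\le k\le b_0.
\]
The $W$-orbits in $\Sigma$ are given by $k_0=k$, for those $k$ with $\mathcal X_k\ne\emptyset$. An element of $\F^W$ is the same as a family of polynomial functions $f_k$ on these subspaces.

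For $j<r$ the blocks have $J\le\frac12$, so $\F^W\subset\A_j$ by Propositions \ref{so} and \ref{reduction}(2). An $r$-block with one element also imposes no condition. The other $r$-blocks are $\{(k_r,k_0)=(1,l-1),(0,l)\}$ with $1\le l\le b_0$. After a shift of $x$ by $\ell/2$ and removal of constant factors, \eqref{P1} becomes
\[
\bigl((x-\tfrac12)^2-t_r\bigr)(x-c_l),\qquad\text{respectively}\qquad(x^2-t_r)(x-c_l-1).
\]
These are two distinct lines in the space of cubics. They meet at $t_r=(c_l+\frac12)^2$ on the first and $t_r=c_l^2$ on the second. So membership in $\A_r$ means that the values at these two points agree, for all $t_1,\dots,t_{r-1}$. Equivalently, $f_{l-1}=f_l$ on $\mathcal X_{l-1}\cap\mathcal X_l$.

For $k<l$, the set $\mathcal X_k\cap\mathcal X_l$ lies in every intermediate subspace, so the $f_k$ then agree on all intersections. Such a family on coordinate subspaces is the restriction of one polynomial. By Proposition \ref{reduction}, $\A$ is the coordinate ring of $\bigcup\mathcal X_k$. This union is the zero set of the square-free monomials $\xi_i\eta_{i'}$, $i+i'<b_0$, which therefore generate its ideal.

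\subsection{Two lemmas for types S and R}

In these types $a$ is even.

\begin{lemma}\label{member}
The coefficients of \eqref{PS} and \eqref{PR} lie in $\A$.
\end{lemma}

\begin{proof}
They are $W$-invariant, and we apply Proposition \ref{reduction}. On a $j$-block with $j<r$, put $i=\frac12(k_j-k_{j+1})$ and $y=\nu_j-\nu_{j+1}$. For each sign, the two roots $\frac12k_j\pm\nu_j$ and $\frac12k_{j+1}\pm\nu_{j+1}$ have a sum independent of $(i,y)$. The square of their difference is $y^2+i^2\pm2iy$. The other roots do not depend on $(i,y)$. By Proposition \ref{so}, the coefficients lie in $\A_j$.

On an $r$-block, the polynomial \eqref{P1} evaluated at $x+\ell/2$ has the roots $\frac12k_r\pm\nu_r$ and $\sigma_i-\ell+c_i$. By Lemma \ref{blocks}(2), it differs from $P$ only by monic factors that are independent of $\nu_r$ and of $\sigma$ in the block. Hence the coefficients lie in $\A_r$.
\end{proof}

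Let $w(\tau)$ be the mean over $\sigma\in\Sigma$ of
\[
\binom r2J_1(\sigma)+\frac r2\bigl(d_1(\sigma)-d_{b+1}(\sigma)\bigr),
\]
where the $d_i(\sigma)$ are the data of the $r$-block of $\sigma$.

\begin{lemma}\label{count}
In Lemma \ref{alg}, suppose also that $\phi(B)\subset\A$, that the $\bar\phi(z_i)$ generate $\C[t]^{S_r}$, and that the $f_i$ have mean weight $w(\tau)$. Then $\phi:B\to\A$ is an isomorphism.
\end{lemma}

\begin{proof}
Take any $|\Sigma|$ elements $g_i\in\gr\A$. They lie in $\gr\A_1$ and $\gr\A_r$. The bases in Propositions \ref{su} and \ref{so} show that $\det(g_i(\sigma,\cdot))$ is divisible by
\[
(\nu_1-\nu_2)^{\sum_\sigma J_1(\sigma)}\qquad\text{and by}\qquad t_r^{\sum_\sigma(d_1(\sigma)-d_{b+1}(\sigma))/2}.
\]
The determinant is $W$-invariant up to sign. So it is divisible by the product $\Delta$ of the corresponding factors over all walls, which has weight $|\Sigma|w(\tau)$.

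For $g_i=\bar\phi(f_i)$ the determinant is non-zero and has the same weight, so it is a constant multiple of $\Delta$. By Cramer's rule, each element of $\gr\A$ is a combination of the $\bar\phi(f_i)$ with polynomial coefficients. The coefficients are unique, hence $W$-invariant. Thus $\gr\phi(B)=\gr\A$.
\end{proof}

\subsection{Type S}

Put $n=r+\epsilon$. If $\epsilon=1$, put $\nu_0=c+\frac12k_0$, so that the first factor of \eqref{PS} is $(x-\frac12k_0)^2-\nu_0^2$. Define
\[
Q(x)=\prod_{j=0}^r\ \prod_{e=0}^{k_j-1}\Bigl(x^2-\bigl(\nu_j+e-\tfrac12(k_j-1)\bigr)^2\Bigr).
\]
The roots of $P(x)Q(x+\frac12)$ are the numbers $\pm\nu_j+e$ with $e=-\frac12k_j,\dots,\frac12k_j$. So this polynomial is even, and \eqref{relS} holds.

Let $B$ be the abstract algebra defined by \eqref{relS}, and $\phi:B\to\F$ the resulting map. Write
\[
P(x)=P_0(x^2)+xP_1(x^2),\qquad Q(x)=Q_0(x^2).
\]
Here $P_0$ and $Q_0$ are monic of degrees $n$ and $m$. The highest equation in \eqref{relS} says that $P_1$ has degree $n-1$ and leading coefficient $-m$. In each of the three polynomials, give weight $e$ to the $e$-th coefficient after the leading one.

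The difference equation then gives one relation of each weight $1,\dots,n+m-1$. Their leading forms are the coefficients of $P_0Q_0'+P_1Q_0$. In the relation of weight $e\le m$, the $e$-th coefficient of $Q_0$ occurs with the factor $-e$. Hence $B$ is generated by the coefficients of $P$, and $\phi(B)\subset\A$ by Lemma \ref{member}. If $\epsilon=1$, the relation $P(-c)=0$ has leading form $P_0(0)$, of weight $n$.

Let $z_1,\dots,z_r$ be the coefficients of $P_0$ of weights $1,\dots,r$. If they and all the leading forms vanish, then $P_0(y)=y^n$ and $y^nQ_0'=-P_1Q_0$. Comparing multiplicities shows that $Q_0$ has no non-zero root. So $Q_0=y^m$ and $P_1=-my^{n-1}$, which is the origin.

Thus \eqref{ci} applies and gives the Gaussian binomial coefficient $\binom{n+m-1}m_T$. Its value at $T=1$ is $|\Sigma|$. It is palindromic of degree $m(n-1)$, so the mean weight is $\frac12m(n-1)$. Each of the $n$ labels has mean $m/n$ on $\Sigma$, so Lemma \ref{blocks} gives the same value
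\[
w(\tau)=\Bigl(\binom r2+\epsilon r\Bigr)\frac mn=\frac{m(n-1)}2.
\]
Finally $\bar\phi(P_0)=y^\epsilon\prod_{j\ge1}(y-t_j)$ and $\bar\phi(Q_0)=y^{k_0}\prod_{j\ge1}(y-t_j)^{k_j}$. So the $\bar\phi(z_i)$ generate $\C[t]^{S_r}$, and (iii) holds. Lemma \ref{count} completes the proof.

\subsection{Type R}

Write $P=x^6+p_1x^5+\dots+p_6$, where $p_1=-(m+c+c')$. To state the relations, regard $p_2,\dots,p_6$ as indeterminates and put
\[
\Pi_{u,v}=\prod_{l=0}^{u-1}P(c'-l)\prod_{l=0}^{v-1}P(c+l),\qquad \hat P(x)=\frac{P(x)}{(x-c)(x-c'-1)}.
\]
We have $\hat P(i-x)/\hat P(x)=1+(2m-4i-2)x^{-1}+\cdots$. So there is a unique formal series $R_i(x)=x^{2m-4i-2}(1+O(x^{-1}))$ with
\begin{equation}\label{diff}
\hat P(x)R_i(x+1)=\hat P(i-x)R_i(x).
\end{equation}
Its coefficients are polynomials in $c,p_2,\dots,p_6$. Let $\Theta_{m,c}(P)$ be the coefficient of $x^{-1}$ in $\sum_{0\le2i\le m+1}S_i(x)$, where
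\[
S_i(x)=\frac{\Pi_{i,0}}{i!\,(c-c')_i}\,(2x-1-i)(x+c'-2i)(x-c'-1+i)\,R_i(x).
\]
Put also $\Theta_{-1,c}=1$. The relations of Theorem \ref{main} are
\begin{equation}\label{relR}
\Pi_{u,v}\cdot\Theta_{m-u-v,\;c+v-u/2}\bigl(P(\,\cdot+\tfrac u2)\bigr)=0\qquad(u,v\in\N,\ u+v\le m+1).
\end{equation}

\begin{lemma}\label{residue}
Every polynomial \eqref{PR} satisfies \eqref{relR}.
\end{lemma}

\begin{proof}
Let $P$ have the labels $(k_1,k_2,u,v)$. Then $\Pi_{u_0,v_0}=0$ unless $u_0\le u$ and $v_0\le v$. In the latter case $P(\,\cdot+u_0/2)$ is again of the form \eqref{PR}. Its parameters are $m-u_0-v_0$ and $c+v_0-u_0/2$, and its labels are $(k_1-u_0,k_2-u_0,u-u_0,v-v_0)$. So it suffices to prove $\Theta_{m,c}(P)=0$ for all $m\ge0$ and all $c$. This is a polynomial identity, so we may take $c$ and $\nu$ generic.

We have $S_i=0$ for $i>u$. Let $z$ run over the four numbers $\frac12k_j\pm\nu_j$, and put $k(z)=k_j$. The map $z\mapsto k(z)-z$ permutes them. Using this, one checks from \eqref{diff} that for $i\le u$
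\[
R_i(x)=\frac{(x+c-i)_v\,(x-c-v)_v}{(x+c'-u-i)_{u+1}\,(x-c'-1)_{u+1}}\prod_z(x-z)_{k(z)-i}.
\]
This is invariant under $x\mapsto1+i-x$, and $S_i$ is odd under this reflection. The poles of $S_i$ are at most simple. They lie at $x=i+i'-c'$, $0\le i'\le u$, and at the reflected points. If $2i>m+1$, then $S_i=O(x^{-3})$ and its residues sum to zero. Therefore
\[
\Theta_{m,c}(P)=2\sum_{i,i'=0}^u\operatorname*{Res}_{x=i+i'-c'}S_i(x).
\]

Put $\kappa=c'-c$, $n=i+i'$ and
\[
E(i)=\frac{(-1)^i(\kappa-v-i+1)_v}{i!\,(u-i)!}\prod_z(c'-z-i+1)_i.
\]
The constant in front of $S_i$ equals $u!\,E(i)/(\kappa-v+1)_v$. At $x=n-c'$, the substitution $z\mapsto k(z)-z$ gives
\[
\prod_z(x-z)_{k(z)-i}=\prod_z(c'-z-i'+1)_{i'}\,(c'-z+1)_{k(z)-n}.
\]
Consequently the residue of $R_i$ at this point is
\[
E(i')\cdot\frac{(-1)^{u+v}(n-c'-c-v)_v}{(n-2c'-1)_{u+1}}\prod_z(c'-z+1)_{k(z)-n}.
\]
The residue of $S_i$ is thus a function of $n$ multiplied by
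\[
E(i)E(i')\,(i'-i)(i+2i'-2c'-1)(2i+i'-2c'-1).
\]
This is antisymmetric in $i,i'$, so the double sum vanishes.
\end{proof}

Let $B$ be the quotient of $\C[p_2,\dots,p_6]$ by \eqref{relR}. Lemmas \ref{member} and \ref{residue} give $\phi:B\to\A$. Give $p_2,p_3$ weight one and $p_4,p_5,p_6$ weight two, and take $(z_1,z_2)=(p_2,p_4)$. With $y_1=c'-u$ and $y_2=c+v$,
\begin{gather*}
\bar\phi(p_2)=-t_1-t_2,\qquad\bar\phi(p_4)=t_1t_2,\\
\bar\phi(p_5)=-t_1t_2(y_1+y_2),\qquad\bar\phi(p_6)=t_1t_2y_1y_2,\\
\bar\phi(p_3)=k_2t_1+k_1t_2+(y_1+y_2)(t_1+t_2).
\end{gather*}
Since $y_1>y_2$, these separate $\Sigma$ at a generic point. It remains to find module generators for $\gr B$.

In \eqref{diff}, the series $\log(\hat P(i-x)/\hat P(x))$ is odd in $x-i/2$. Since $p_e$ has weight at most $e/2$, the coefficient of $(x-i/2)^{-2e-1}$ has weight at most $e$. So the coefficient of $x^{-e}$ in $\log R_i$ has weight at most $e/2$. It follows that $\Theta_{m,c}$ has weight at most $m+1$, and that the contribution of $S_i$ has degree at most $m+1-i$ in $p_3$.

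In $\log R_0$, the coefficient of $x^{-2}$ is $p_3$ plus terms free of $p_3$. For $e>2$, the coefficient of $x^{-e}$ has degree at most $(e+1)/3<e/2$ in $p_3$. Hence $p_3^{m+1}$ occurs in $\Theta_{m,c}$ with coefficient $2/(m+1)!$.

Now work in $\gr B/(p_2,p_4)$, and let $\mathfrak q$ be the ideal $(p_5,p_6)$. The leading form of $P(y)$ is $p_5y+p_6$. For $e\le m+1$, the leading forms of the $\Pi_{u,e-u}$, $0\le u\le e$, are a basis of the forms of degree $e$ in $p_5,p_6$. Indeed, their values at $(p_5,p_6)=(1,u'-c')$, $0\le u'\le e$, form a triangular matrix. Its diagonal entries are non-zero because $c'-c\ge m+1$. So \eqref{relR} gives
\[
\mathfrak q^{m+1}=0,\qquad p_3^{m+1-e}\mathfrak q^e\subset\mathfrak q^{e+1}\quad(0\le e\le m).
\]
Thus $\gr B$ is generated over $\C[p_2,p_4]$ by the monomials in $p_3,p_5,p_6$ of ordinary degree at most $m$. Their number is $\binom{m+3}3=|\Sigma|$, and their mean weight is $5m/4$.

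The four numbers $k_1-u$, $k_2-u$, $u$, $v$ run over the compositions of $m$, so $J_1$ has mean $m/4$. Also $d_1-d_{b+1}=m$. Hence $w(\tau)=5m/4$, and Lemma \ref{count} completes the proof of Theorem \ref{main}(2).

\subsection{Surjectivity onto the invariants}

We prove Theorem \ref{main}(3). The labels show that $W$ is transitive on $\Sigma$ exactly in the listed cases. In all of them the first paragraph of Section \ref{sec-E} applies, so $\A=\F^W$ is a polynomial ring.

Suppose that there are several orbits. The indicator function of an orbit is not in $\A$, since invariant operators of order zero are scalars. Moreover $\F$ is a finite $\A$-module, because $\gr\A\supset\C[t]^{S_r}$. So the spectrum of $\A$ is the union of the closed irreducible images of the sets $\{\sigma\}\times(\af^\C)'$. For generic $\nu$, the roots of the polynomials in part (2) determine the $W$-orbit of $(\sigma,\nu)$. Hence there is one irreducible component for each orbit in $\Sigma$, and $\A$ is not a domain.

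\section{Finite-dimensional representations and eigenvalues of the Shimura operators}

In this section $\D_\tau$ is commutative and $r\ge1$.

\subsection{The representations containing $\tau$}

Each $U_\sigma$ is irreducible under $\mf$. For $\lambda=\sum\lambda_j\alpha_j$, let $W_{\sigma,\lambda}$ be the irreducible quotient of
\[
\mathcal N=U(\g^\C)\otimes_{\mf+\af+\nf}U_\sigma,
\]
where $\af$ acts on $U_\sigma$ by $\lambda$ and $\nf$ by zero. Let $\Lambda_\tau$ be the set of pairs $(\sigma,\lambda)$, $\sigma\in\Sigma$, such that
\begin{equation}\label{CH}
\begin{gathered}
\lambda_j-\lambda_{j+1}-J_j(\sigma)\in\N\qquad(1\le j<r),\\
\lambda_r+\tfrac12h_r(\sigma)-d_1(\sigma)\in\N,\qquad\lambda_r-\tfrac12h_r(\sigma)+d_{b+1}(\sigma)\in\N.
\end{gathered}
\end{equation}
For $r\ge2$ these numbers are listed in Lemma \ref{blocks}. The bijection in Theorem \ref{main}(4) is $(\sigma,\lambda)\mapsto W_{\sigma,\lambda}$.

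\begin{proof}[Proof of Theorem \ref{main}(4)]
Let $E$ be a finite-dimensional irreducible $\g$-module and $0\ne T\in\Hom_\kf(E,V_\tau)$. Then $E$ integrates to $G$, and $E=U(\kf^\C)E^\nf$. So $T$ is determined by its restriction to the irreducible $M$-module $E^\nf$, which it maps isomorphically onto some $U_\sigma$. Thus $T$ is unique up to a scalar, $E$ determines $(\sigma,\lambda)$, and $E=W_{\sigma,\lambda}$. For $w\in E^\nf$, the section $g\mapsto T(g^{-1}w)$ is \eqref{section} with $\nu=-\lambda-\rho$. As $\omega(D)$ is even in $\nu$, this gives the eigenvalue.

Now fix $(\sigma,\lambda)$. Since $\mathcal N=U(\kf^\C)\otimes_\mf U_\sigma$, the inclusion of $U_\sigma$ extends uniquely to a $\kf$-map $T:\mathcal N\to V_\tau$. We must decide when $W_{\sigma,\lambda}$ is finite-dimensional and $T$ factors through it.

Let $\mathcal R_j$ be the maximal proper submodule of $\mathcal N_j=U(\lf_j^\C)U_\sigma$. Every simple root of $\g^\C$ is a root of some $\lf_j^\C$. So $W_{\sigma,\lambda}$ is finite-dimensional if and only if all the $\mathcal N_j/\mathcal R_j$ are. In that case the usual presentation of finite-dimensional modules shows that the kernel of $\mathcal N\to W_{\sigma,\lambda}$ is
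\[
\sum_jU(\g^\C)\mathcal R_j=\sum_jU(\kf^\C)\mathcal R_j.
\]
The equality holds because $\mathcal R_j$ is stable under $\lf_j+\nf$. The condition on $T$ is therefore that $T(\mathcal R_j)=0$ for all $j$.

The image $T(\mathcal N_j)$ is the $j$-block of $\sigma$. Branching from $\kf_j$ to $\kf_j\cap\mf$ is multiplicity-free. Hence $T(\mathcal R_j)=0$ if and only if each $\kf_j$-type of the block occurs in $\mathcal N_j/\mathcal R_j$. For $j<r$, the highest weight of this module under $\g_j$ is $\lambda_j-\lambda_{j+1}$ followed by the $\so(a)$-weight of $\sigma$. For $j=r$ it is
\[
(\tfrac12h_r+\lambda_r,\ \sigma_1,\dots,\sigma_b,\ \tfrac12h_r-\lambda_r).
\]
The classical interlacing rules give exactly \eqref{CH}.
\end{proof}

\subsection{The Shimura operators}

Let $\{u_i\}$ be an orthonormal basis of $S^e(\p^+)$. For a $K$-type $\delta$ in $S^e(\p^+)\otimes V_\tau$, with isotypic projection $\mathrm{pr}_\delta$, put
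\[
D_\delta f=\mathrm{pr}_\delta\sum_iu_i\otimes\bar u_if,\qquad\mathcal L_\delta=D_\delta^*D_\delta\in\D_\tau.
\]
Here $\bar u_i$ acts by right differentiation, and $D_\delta^*$ is the formal adjoint \cite{Sh}. Define the \emph{level} of $(\sigma,\lambda)\in\Lambda_\tau$ to be $\sum_j(\lambda_j-\frac12h_j(\sigma))$. Call $\tau$ \emph{positive} if $d_1+d_{b+1}-h_r\in\N$ for all $\sigma$. This can always be arranged by twisting with a character of $\kf$.

\begin{theorem}\label{shimura}
The operators $\mathcal L_\delta$ form a linear basis of $\D_\tau$. If $\tau$ is positive, then $(\sigma,\lambda)\mapsto W_{\sigma,\lambda}^{\p^+}$ is a bijection from the pairs of level $e$ onto the $K$-types $\delta$ in $S^e(\p^+)\otimes V_\tau$. Up to a scalar, $\omega(\mathcal L_\delta)$ is then the only element of weight at most $e$ in the ring of Theorem \ref{main}(2) that vanishes at $(\sigma,\lambda+\rho)$ for all pairs of level at most $e$ other than the one corresponding to $\delta$.
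\end{theorem}

\begin{proof}
Let $\tau$ be positive. The element $Z$ is conjugate to $\frac12\sum Y_j+Z_0$, which has non-negative eigenvalues on $\nf^\C$. Its largest eigenvalue on $W_{\sigma,\lambda}$ is therefore $\sum\lambda_j+\sigma(Z_0)$. This exceeds $\tau(Z)$ by the level $e$. So the irreducible $K$-module $W_{\sigma,\lambda}^{\p^+}$ occurs in $S^e(\p^+)\otimes V_\tau$. It determines $W_{\sigma,\lambda}$, so the map is injective.

Twist $\tau$ so that all $h_j$ increase by a large integer. By \eqref{CH}, the number of pairs of level $e$ does not change. Each $\delta$ in $S^e(\p^+)\otimes V_\tau$ is now the space of $\p^+$-invariants of a finite-dimensional module that agrees with $S(\p^-)\otimes\delta$ in degrees at most $e$. This module contains $\tau$ as often as $S^e(\p^+)\otimes V_\tau$ contains $\delta$. By Theorem \ref{main}(4), the tensor product is multiplicity-free (compare \cite{Ki}) and the map is bijective. By counting, it was bijective before the twist.

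For any twist, the equivariant symbols of degree $2e$ form $\End_K(S^e(\p^+)\otimes V_\tau)$. This has the basis $\{\mathrm{pr}_\delta\}$, and $\mathrm{pr}_\delta$ is, up to a constant, the symbol of $\mathcal L_\delta$. Thus the $\mathcal L_\delta$ of order at most $2e$ form a basis of the operators of order at most $2e$.

Finally, $D_\delta$ induces a map $\Hom_K(W_{\sigma,\lambda},V_\tau)\to\Hom_K(W_{\sigma,\lambda},\delta)$. Use an inner product on $W_{\sigma,\lambda}$ invariant under the compact real form. Then the eigenvalue of $\mathcal L_\delta$ is, up to sign, the squared norm of this map. The map is non-zero if $\delta=W_{\sigma,\lambda}^{\p^+}$, since then $W_{\sigma,\lambda}=U(\p^-)\delta$. It is zero for all other pairs of level at most $e$, since for these $\delta$ does not occur in $W_{\sigma,\lambda}$. So the matrix of eigenvalues is triangular with non-zero diagonal, which gives the uniqueness.
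\end{proof}

\begin{thebibliography}{99}
\bibitem{Br} A. Broer, \emph{The sum of generalized exponents and Chevalley's restriction theorem for modules of covariants}, Indag. Math. 6 (1995).
\bibitem{De} A. Deitmar, \emph{Invariant operators on higher $K$-types}, J. Reine Angew. Math. 412 (1990).
\bibitem{HZZ} R. van Haastrecht, G. Zhang and Y. Zhao, \emph{Commutativity of invariant differential operators on vector bundles on Hermitian symmetric spaces}, arXiv:2602.14864.
\bibitem{HNOO} X. He, K. Nishiyama, H. Ochiai and Y. Oshima, \emph{On orbits in double flag varieties for symmetric pairs}, Transform. Groups 18 (2013).
\bibitem{KNV} S. Khoroshkin, M. Nazarov and E. Vinberg, \emph{A generalized Harish-Chandra isomorphism}, Adv. Math. 226 (2011).
\bibitem{Ki} M. Kitagawa, \emph{Stability of branching laws for highest weight modules}, Transform. Groups 19 (2014).
\bibitem{Kn} F. Knop, \emph{Der Zentralisator einer Liealgebra in einer einh\"ullenden Algebra}, J. Reine Angew. Math. 406 (1990).
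\bibitem{Ko} B. Kostant, \emph{A branching law for subgroups fixed by an involution and a noncompact analogue of the Borel--Weil theorem}, in: Noncommutative Harmonic Analysis, Progr. Math. 220, 2004.
\bibitem{KR} B. Kostant and S. Rallis, \emph{Orbits and representations associated with symmetric spaces}, Amer. J. Math. 93 (1971).
\bibitem{Le} J. Lepowsky, \emph{Algebraic results on representations of semisimple Lie groups}, Trans. Amer. Math. Soc. 176 (1973).
\bibitem{Li} J. Liu, \emph{Matrix spherical functions for $(SU(n+m),S(U(n)\times U(m)))$: two specific classes}, SIGMA 19 (2023), 055.
\bibitem{Ng} N. T. S. Ngo, \emph{Big algebra in type $A$ for the coordinate ring of the matrix space}, arXiv:2501.04605.
\bibitem{Od} H. Oda, \emph{Generalization of Harish-Chandra's basic theorem for Riemannian symmetric spaces of non-compact type}, Adv. Math. 208 (2007).
\bibitem{OS1} H. Oda and N. Shimeno, \emph{Spherical functions for small $K$-types}, arXiv:1710.02975.
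\bibitem{OS2} H. Oda and N. Shimeno, \emph{Spherical functions for fine $K$-types}, RIMS K\^oky\^uroku.
\bibitem{Pa} D. Panyushev, \emph{Weight multiplicity free representations, $\g$-endomorphism algebras, and Dynkin polynomials}, J. London Math. Soc. 69 (2004).
\bibitem{PvP} G. Pezzini and M. van Pruijssen, \emph{On the extended weight monoid and its applications to orthogonal polynomials}, arXiv:2005.09490.
\bibitem{SZ} S. Sahi and G. Zhang, \emph{Positivity of Shimura operators}, Math. Res. Lett. 26 (2019).
\bibitem{Sc} H. Schlichtkrull, \emph{One-dimensional $K$-types in finite dimensional representations of semisimple Lie groups: a generalization of Helgason's theorem}, Math. Scand. 54 (1984).
\bibitem{Sh} G. Shimura, \emph{Invariant differential operators on Hermitian symmetric spaces}, Ann. of Math. 132 (1990).
\end{thebibliography}

\end{document}
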